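\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\G}{\Gamma}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\mQ}{\mathbb Q}
\newcommand{\mC}{\mathbb C}
\newcommand{\mcK}{\mathcal K}
\newcommand{\mcX}{\mathcal X}
\newcommand{\mcW}{\mathcal W}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\td}{trdeg}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title[Existential closedness for totally degenerate abelian varieties]{Existential Closedness and Quasiminimality\\ for Totally Degenerate Abelian Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a totally degenerate abelian variety over $\mC_p$ and $\pi\colon T\to A$ its uniformization by a torus. We prove that every free and rotund subvariety of $T\times A$ meets the graph of $\pi$ in a Zariski dense set, and that $\mC_p$ remains quasiminimal when countably many such maps are adjoined to it. These are $p$-adic counterparts of Zilber's conjectures on complex exponentiation. Earlier results \cite{EV} concern a single Tate curve, with the graph blurred by a dense subgroup.
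\end{abstract}
\maketitle

\section{Introduction}
Zilber's exponential-algebraic closedness conjecture \cite{Zil} predicts that an algebraic variety meets the graph of the complex exponential unless there is a geometric obstruction. By Bays and Kirby \cite{BK}, it implies his conjecture that the complex exponential field is \textbf{quasiminimal}: each definable subset of the field is countable or has countable complement. Both questions make sense for other uniformizing maps, see \cite{BK} and \cite[Conjecture 8.2]{Kir19}. Over $\mC$, existence of intersections is known for varieties with a dominant projection \cite{AKM} and for various products with a linear factor \cite{Gal1,Gal2}. Quasiminimality is known for complex powers \cite{GK} and for blurred exponentiation \cite{Kir19}.

Eterovi\'c and Vermeulen \cite{EV} took up these questions over $K=\mC_p$, for the uniformization $\phi_q\colon\mathbb G_m\to E_q$ of a Tate curve. They show that a rotund subvariety of $\mathbb G_m^n\times E_q^n$ contains points $(z,\phi_q(z)+b)$ with $b$ in a prescribed dense set, and deduce quasiminimality of the blurred map. They expect their results to extend to abelian varieties. We treat all totally degenerate abelian varieties, without blurring.

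Let $A^\an=T^\an/\Lambda$ be totally degenerate of dimension $n$. Let $\pi\colon T^\an\to A^\an$ be the quotient map and $\G\subset G(K)$ its graph, where $G=T\times A$. Each abelian subvariety $B$ is uniformized by a subtorus $T_B$. A subvariety $V\subset G$ is \textbf{rotund} if its image in $T/T_B\times A/B$ has dimension at least $\dim A/B$ for every $B$. It is \textbf{free} if its image in $T/T_B$ is not a point for any $B\ne A$. This is weaker than the customary freeness, which also restricts the projection to $A$.

\begin{thm}\label{main}
Let $A$ be a totally degenerate abelian variety over $\mC_p$ and $V\subset T\times A$ a free and rotund subvariety. Then $V\cap\G$ is Zariski dense in $V$.
\end{thm}

For example, suppose $A$ is simple. If $X\subset T$ and $W\subset A$ are subvarieties with $\dim X>0$ and $\dim X+\dim W\ge n$, then $\pi(X)\cap W$ is Zariski dense in $W$.

\begin{thm}\label{qm}
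The expansion of the field $\mC_p$ by the uniformizations of any countable set of totally degenerate abelian varieties is quasiminimal.
\end{thm}

The proof of Theorem \ref{main} is an induction on $n$, in which we construct analytic families of points of $V\cap\G$. We find an abelian subvariety $B\neq0$ and a stratum at infinity whose image modulo $T_B\times B$ is again free and rotund. Induction gives a family on the stratum, which has to be lifted to $V$. In the limit, the remaining equations ask that the image of a subtorus meet a subvariety of $B$. The tropicalizations of these two need not intersect properly, and the image of the subtorus need not be closed. The following theorem supplies the intersection point.

\begin{thm}\label{subtorus}
Let $H\subset T$ be a subtorus which lies in no $T_B$ with $B\ne A$. Let $\omega_H$ be the invariant form on $A$ induced by an invariant volume form on $T/H$. If $W\subset A$ is a subvariety of dimension $\dim T/H$ on which $\omega_H$ does not vanish identically, then $\pi(H)\cap W$ is Zariski dense in $W$.
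\end{thm}

We prove this in Section 3; compare \cite{Gal1} for linear subspaces over $\mC$. Section 4 introduces the families, Section 5 constructs the stratum, and Section 6 carries out the lifting. Theorem \ref{qm} is deduced in Section 7. The arguments depend on the arithmetic of $\mC_p$ and do not address the complex exponential.

\subsection*{Conventions.} We normalize $\val(p)=1$. Varieties are irreducible, subvarieties are closed, and analytic spaces are Berkovich spaces. We write $N$ and $M$ for the rational cocharacter and character spaces of $T$, and extend scalars in these spaces and their subspaces without changing notation. Over $K$, the space $N$ is the Lie algebra of both $T$ and $A$, and $M$ is their space of invariant $1$-forms. The subspaces of $N$ belonging to $H$ and $T_B$ are $N_H$ and $N_B$.

\section{Preliminaries}
This section collects the facts on uniformizations and differential forms that we need.

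\subsection{Abelian subvarieties}
We refer to \cite{BL} for uniformization. Subvarieties and quotients of $A$ in the category of abelian varieties are totally degenerate, and homomorphisms lift to the tori. Call $Q\subset M$ \textbf{special} if $Q=N_B^\perp$ for an abelian subvariety $B$. We then put $A_Q=A/B$, let $T_Q$ be its torus, and set $G_Q=T_Q\times A_Q$. The map $T/T_B\to T_Q$ is an isogeny. The image in $G_Q$ of $g=(z,w)\in G$ is written $g_Q=(z_Q,w_Q)$.

Let $\log$ be the Iwasawa logarithm. Since $\val\Lambda$ is a lattice in $N$, there is a $\mQ$-linear map $\nu\colon N\to N\otimes K$ with $\nu(\val\lambda)=-\log\lambda$ for $\lambda\in\Lambda$. A unit of $\mC_p$ with logarithm zero is a root of unity. Hence for each cocharacter $\gamma$,
\begin{equation}\label{skolem}
\pi(p^{k\gamma})=\pi(\exp(k\nu(\gamma)))\quad\text{for all sufficiently divisible }k\in\mZ .
\end{equation}

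\begin{lem}\label{stable}
A rational subspace $N'\subset N$ has the form $N_B$ if and only if $\nu(N')\subset N'\otimes K$.
\end{lem}
\begin{proof}
Let $T'$ be the corresponding subtorus. The condition says that the characters trivial on $T'$ send $\Lambda\cap\val^{-1}N'$ to roots of unity. Equivalently, $\Lambda\cap T'$ has rank $\dim T'$. In that case $T'/(\Lambda\cap T')$ is a proper analytic group embedded in $A^\an$, hence an abelian subvariety by GAGA. Conversely $\Lambda\cap T_B$ has rank $\dim B$.
\end{proof}

\subsection{Invariant forms over function fields}
Let $E$ be an algebraically closed field over which $A$ and the forms in $M$ are defined, and let $F$ be an extension of $E$. For $g=(z,w)\in G(F)$ define $F$-linear maps $M\otimes F\to\Omega_{F/E}$ by
$$\tau(c)=z^*c,\qquad\omega(c)=w^*c,\qquad\theta=\tau-\omega .$$
The next two lemmas are versions of the arguments of Ax \cite{Ax}, see also \cite{Kir09}.

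\begin{lem}\label{ax}
Let $c\in M\otimes E$.
\begin{enumerate}
\item $\omega(c)=0$ if and only if $c$ lies in the largest special $Y$ with $w_Y$ defined over $E$.
\item If $\theta(c)=0$ then $\tau(c)=\omega(c)=0$.
\item Suppose $E$ is the field of constants of a set of derivations of $F$. Let $\varphi_i\in\Omega_{F/E}$ be closed forms whose values on these derivations lie in $E$. Then the $F$-linear relations among the $\varphi_i$ are spanned by $E$-linear ones.
\end{enumerate}
\end{lem}
\begin{proof}
An invariant form vanishes on a subvariety exactly when it vanishes on the group generated by the differences of its points. This gives (1). For (2), write $c=\sum c_jm_j$ with characters $m_j$ and $\mQ$-independent $c_j\in E$. On a smooth projective model of $E(g)$ the form $\tau(c)=\omega(c)$ has no residues. So each $z^{m_j}$ has no zeros or poles, and is constant. For (3), take a relation $\sum f_i\varphi_i=0$ of minimal support with some $f_i=1$. The Lie derivative along one of the derivations $\partial$ gives the shorter relation $\sum(\partial f_i)\varphi_i=0$. Hence all $f_i\in E$.
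\end{proof}

\begin{lem}\label{integrals}
Suppose $F$ is algebraically closed. Let either $\psi=\omega$ and $C\subset M\otimes F$ be a subspace defined over $E$, or $\psi=\theta$ and $C=M\otimes F$. Put $E_1=\{f\in F:df\in\psi(C)\}$, and let $Y$ be the largest special subspace with $w_Y$ defined over $E_1$. Then
$$\ker\psi|_C\subset Y\quad\text{and}\quad\psi(C\cap Y)=\psi(Y)=F\,dE_1 .$$
In the second case $z_Y$ is also defined over $E_1$.
\end{lem}
\begin{proof}
The set $E_1$ is the field of constants of the $E$-derivations that kill $\psi(C)$. By Lemma \ref{ax} over $E_1$, each $c\in C$ with $\psi(c)\in F\,dE_1$ lies in $Y$. This gives the first claim and $F\,dE_1\subset\psi(C\cap Y)$. Clearly $\omega(Y)\subset F\,dE_1$. In the second case it follows that $\tau(Y)\subset\theta(C)$. So $z_Y$ is defined over $E_1$, and $\theta(Y)\subset F\,dE_1$.
\end{proof}

\subsection{Two facts from Hodge theory}
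Both statements are algebraic, so we may prove them over $\mC$.

\begin{lem}\label{class}
In a flat family of $e$-dimensional closed subschemes of $A$ over a variety, the space of invariant $e$-forms vanishing on every $e$-dimensional component of a fiber does not depend on the fiber.
\end{lem}
\begin{proof}
A form $\varphi$ vanishes on these components of $Z$ if and only if $\int_Z\varphi\wedge\bar\varphi=0$. The integral depends only on the homology class of $Z$.
\end{proof}

\begin{lem}\label{residue}
Let $X$ be a smooth projective variety with a simple normal crossings divisor, over an algebraically closed field of characteristic zero. Let $\eta$ be a regular $e$-form. Let $\xi$ be a constant linear combination of forms $d\log f_1\wedge\dots\wedge d\log f_\kappa$, with the $f_i$ invertible off the divisor. If $\eta\wedge\xi\ne0$, then it has a nonzero residue along a stratum of codimension $\kappa$.
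\end{lem}
\begin{proof}
We use the mixed Hodge structure of the complement \cite[\S3.2]{Del}. Global logarithmic forms are closed and inject into cohomology. So the class of $\eta\wedge\xi$ is nonzero. It lies in $F^{e+\kappa}\cap\bar F^\kappa$, because the class of $d\log f$ is purely imaginary and lies in $F^1$. If all the residues vanished, it would also lie in $W_{e+2\kappa-1}$. But $F^a\cap\bar F^b\cap W_{a+b-1}=0$ in every mixed Hodge structure.
\end{proof}

\section{Intersecting subvarieties with the image of a subtorus}
In this section we prove Theorem \ref{subtorus}. Put $\kappa=\dim H$, $T'=T/H$ and $m=\dim T'$. We may assume $m>0$. Let $W^\circ\subset W$ be a nonempty smooth open subset on which $\omega_H$ has no zeros. It is enough to show that $\pi(H)$ meets $W^\circ$. Let $\mcX\supset\mcX^\circ$ be the preimages of $W\supset W^\circ$ in $T^\an$. The projection $\phi\colon\mcX\to T'^{\,\an}$ is \'etale on $\mcX^\circ$. Fix coordinates $T'\cong\mathbb G_m^m$.

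The group $\Lambda\cap\val^{-1}N_H$ has rank $\kappa$, and its image in $T'$ has unit coordinates. We can therefore choose a subgroup $L$ of finite index, with basis $\lambda_1,\dots,\lambda_\kappa$, such that $\lambda^k$ maps to
$$e(k)=\exp\Big(\sum_i k_i\,\overline{\log\lambda_i}\Big)\in T'\qquad(k\in\mZ^\kappa).$$
Here the bar denotes reduction modulo $N_H$, and we arrange that $|\overline{\log\lambda_i}|\le|p|^2$. Then $e$ is analytic on the closed unit polydisc $\mathbb D^\kappa$.

Let $\eta_\rho$ be the Gauss point of the polydisc of radius $\rho\le1$ about $1\in T'$. For $j\ge0$ let $\Sigma_j$ be the union of the skeleton of $T'^{\,\an}$ and the points $c\eta_\rho$ with $c\in T'(K)$ and $\rho\ge|p|^j$. It is path connected and is fixed pointwise by $p^jL$. Its points are Abhyankar points of rank $m$, so their preimages lie over the generic point of $W$, and in particular in $\mcX^\circ$. For $\eta\in\Sigma_j$ put
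$$d_j(\eta)=\sum_{x\in\phi^{-1}(\eta)/p^jL}[\mathcal H(x):\mathcal H(\eta)].$$
The following is a periodic variant of the continuity of intersection numbers in \cite{OR}.

\begin{lem}\label{degree}
There is an integer $d>0$ such that $d_j(\eta)=p^{j\kappa}d$ for all $j$ and all $\eta\in\Sigma_j$.
\end{lem}
\begin{proof}
As $\val L$ is a lattice in $N_H$, there is a compact set $\mcX_1\subset\mcX$ meeting every $p^jL$-orbit that lies over a neighborhood of $\eta$. The fiber $\phi^{-1}(\eta)$ is closed and discrete, so it consists of finitely many orbits. Choose representatives $x_i$. Each has an open neighborhood which is finite \'etale of degree $[\mathcal H(x_i):\mathcal H(\eta)]$ over a neighborhood of $\eta$. We may take all $p^jL$-translates of these neighborhoods to be disjoint. Their complement in $\mcX_1$ has compact image, which misses $\eta$. Since $p^jL$ fixes $\Sigma_j$, it follows that $d_j$ is constant near $\eta$, and hence on $\Sigma_j$.

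On the skeleton we have $d_j=p^{j\kappa}d_0$. Finally $\phi(\mcX^\circ)$ contains a polydisc, so $d_j>0$ for large $j$.
\end{proof}

Let $\Delta_0$ be a half-open fundamental parallelotope of $\val L$ in $N_H\otimes\mathbb R$. Let $\Delta\subset N\otimes\mathbb R$ be a rational cube containing its closure in its interior, and let $\mcX_\Delta$ be the affinoid $\mcX\cap\val^{-1}\Delta$.

\begin{lem}\label{measure}
The set of $k\in\mZ_p^\kappa$ with $e(k)\in\phi(\mcX_\Delta)$ has positive Haar measure.
\end{lem}
\begin{proof}
By a theorem of Lipshitz \cite{Lip}, the number of isolated points in the fibers of a morphism of $K$-affinoid spaces is bounded. Let $d^*$ be such a bound for $\phi|_{\mcX_\Delta}$. For $\eta\in\Sigma_j$, the points of $\phi^{-1}(\eta)\cap\val^{-1}\Delta_0$ have total degree at most $d^*$, as one sees by counting the preimages of a $K$-point close to $\eta$.

Take $\eta=\eta_{|p|^j}$ with $j\geq1$. Every $p^jL$-orbit in $\phi^{-1}(\eta)$ contains a point $\lambda^{-k}x$ with $0\le k_i<p^j$ and $\val x\in\Delta_0$, and then $\phi(x)=e(k)\eta$. By Lemma \ref{degree}, at least $p^{j\kappa}d/d^*$ values of $k$ occur. Let $Z_j$ be the set of $k\in\mZ_p^\kappa$ such that $\phi(\mcX_\Delta)$ meets the closed polydisc of radius $|p|^j$ about $e(k)$. It is a union of classes modulo $p^j$, so it has measure at least $d/d^*$. The $Z_j$ decrease. Since $\phi(\mcX_\Delta)$ is compact, their intersection is the set in question.
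\end{proof}

\begin{proof}[Proof of Theorem \ref{subtorus}]
Partition the affinoid
$$\mathcal Y=\{(x,k)\in(\mcX_\Delta\setminus\mcX^\circ)\times\mathbb D^\kappa:\phi(x)=e(k)\}$$
into finitely many smooth locally closed pieces on which the projection to $\mathbb D^\kappa$ has constant rank. We claim that every rank is less than $\kappa$.

Otherwise there is a local analytic section $x(k)$. View $w=\pi(x)$ as a point of $W\setminus W^\circ$ over a field of meromorphic germs in $k$, and let $B$ be the smallest abelian subvariety modulo which $w$ is constant. For $c\in N_H^\perp$ the value $\omega(c)(\partial/\partial k_i)=c(\log\lambda_i)$ is constant. The map $\omega$ is not injective on $N_H^\perp$, because $\dim(W\setminus W^\circ)<m$. So by Lemma \ref{ax}, some $c\ne0$ vanishes on $N_H+N_B$. On the other hand, the logarithmic derivative of $w$ along $k_i$ lies in $N_B$, and is congruent to $-\nu(\val\lambda_i)$ modulo $N_H$. Thus $N_H+N_B$ satisfies the condition of Lemma \ref{stable}. By the hypothesis on $H$ it equals $N$, a contradiction.

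As $\mC_p$ is separable, the image of $\mathcal Y(K)$ is now a countable union of analytic submanifolds of dimension less than $\kappa$. Each of them meets $\mZ_p^\kappa$ in a null set. Lemma \ref{measure} therefore gives $k\in\mZ_p^\kappa$ and $x\in\mcX^\circ(K)$ with $\phi(x)=e(k)$. Since $\phi$ is \'etale at $x$, we may move $k$ into $\mZ^\kappa$. Then $\lambda^{-k}x\in H$, and its image in $A$ lies in $W^\circ$.
\end{proof}

\begin{rem}\label{isolated}
Suppose $W$ is only of pure dimension $m$, and $\omega_H$ is nonzero on one of its components. Choosing $W^\circ$ in that component and away from the others, we see that $H\cap\pi^{-1}(W)$ has an isolated point.
\end{rem}

\section{Families of points on the graph}
As in Skolem's method, we use (\ref{skolem}) to interpolate points of $\G$. Let $R_r$ be the ring of convergent power series over $K$ in $k=(k_1,\dots,k_r)$ and $s=(s_1,\dots,s_r)$, and let $\mcK_r$ be its fraction field. The variable $s_i$ stands for $p^{k_i}$.

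\begin{defn}
Let $z=s^\alpha u$, where $\alpha$ is a homomorphism from $\mZ^r$ to the cocharacter lattice and $u\in T(R_r)$. Put
$$\Pi(z)=\pi\big(u\exp(\nu\alpha k)\big)\in A(R_r).$$
We call $(z,\Pi(z))\in G(\mcK_r)$ a \textbf{family}. It is \textbf{full} if no nonzero $c\in M\otimes K$ satisfies both $c\alpha=0$ and $\omega(c)=0$ in $\Omega_{\mcK_r/K}$.
\end{defn}

By (\ref{skolem}), a family specializes to a point of $\G$ at $(k,p^k)$ whenever the $k_i$ are sufficiently divisible positive integers. Directly from the definition,
\begin{equation}\label{constant}
\theta(c)(s_i\partial/\partial s_i)=c(\alpha e_i),\qquad\theta(c)(\partial/\partial k_i)=-c(\nu\alpha e_i).
\end{equation}

A \textbf{substitution} is a change of variables
$$k\mapsto k^0+Pk,\qquad s_i\mapsto p^{k^0_i}\prod_js_j^{P_{ij}},$$
where $P$ is a nonsingular matrix, $k^0$ is a vector, and both have nonnegative integer entries. We apply it to finitely many series at a time, and take $k^0$ sufficiently divisible in terms of them. It then embeds the field they generate into $\mcK_r$ and preserves units. By (\ref{skolem}) it commutes with $\Pi$. So it takes families to families, and full families to full families.

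\begin{lem}\label{puiseux}
Let $F$ be a finite extension of a subfield $F_0\subset\mcK_r$ that is finitely generated over $K$, and let $f_1,\dots,f_l\in F^\times$. There is a substitution whose restriction to $F_0$ extends to an embedding $F\to\mcK_r$ sending each $f_i$ to $s^{\mu_i}$ times a unit, with $\mu_i\ge0$ or $\mu_i\le0$. In particular, a given $F$-point of a projective variety can be made into an $R_r$-point.
\end{lem}
\begin{proof}
Consider finitely many nonzero series $f=\sum f_\mu(k)s^\mu$. Each support has finitely many coordinatewise minimal elements. Choose the columns of $P$ to be independent positive vectors that all induce the same strict order on these elements. Choose $k^0$ so that the coefficient $f_\mu$ of the least exponent of each $f$ is nonzero at $k^0$. This is possible because a nonzero series cannot vanish at all sufficiently divisible $k^0$. Each $f$ becomes a monomial times a unit, and the monomials are totally ordered by divisibility. This settles the case $F=F_0$.

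In general we may enlarge $F_0$ and $F$ so that $F$ is generated by a root of a monic separable polynomial over $F_0\cap R_r$. Make its discriminant a monomial in $s$ times a unit. By the Abhyankar--Jung theorem for convergent series \cite{PR}, its roots are then convergent series in $k$ and $s^{1/a}$ for some $a$. A substitution with $P=aI$ reduces us to the first case. For the last assertion, include the ratios of the nonzero homogeneous coordinates among the $f_i$.
\end{proof}

\begin{lem}\label{dense}
For a full family, $\theta$ is injective on $M\otimes\mcK_r$. If the family lies in a variety $V$ of dimension $n$, then it is a generic point of $V$, and $V\cap\G$ is Zariski dense in $V$.
\end{lem}
\begin{proof}
By (\ref{constant}) and Lemma \ref{ax}, the kernel of $\theta$ is spanned by constant vectors $c$, and these satisfy $\omega(c)=0$ and $c\alpha=0$. So the kernel is zero, and the family has transcendence degree at least $n$. Any nonzero rational function on $V$ becomes a monomial times a unit after a substitution. It is then nonzero at the specializations of the family.
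\end{proof}

\section{A free and rotund stratum at infinity}
Let $V\subset G$ be free and rotund with $\dim V=n>0$. Let $(z,w)$ be its generic point and $F=K(V)$. The goal of this section is the following.

\begin{prop}\label{stratum}
There are an abelian subvariety $B\ne0$, a smooth projective model $S$ of $K(z,w_Q)$ on which $w_Q$ is a morphism, where $Q=N_B^\perp$, and a subvariety $D\subset S$ of codimension $\kappa=\dim S-\dim Q$, with the following properties.
\begin{enumerate}
\item There are regular parameters $t_1,\dots,t_\kappa$ of $\mathcal O_{S,D}$ such that $z=v\prod t_i^{\gamma_i}$, where $v\in T(\mathcal O_{S,D})$ and the cocharacters $\gamma_i$ form a basis of $N_H$ for a subtorus $H\subset T_B$.
\item The map $(z_Q,w_Q)$ is generically finite from $D$ onto a free and rotund subvariety $V'\subset G_Q$.
\item A generator of $\det(N_H^\perp/Q)$, viewed as an invariant form on the cosets of $B$, is nonzero on the generic fiber of $V\dashrightarrow S$.
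\end{enumerate}
\end{prop}

For special $X,Y$ put $\rho(X,Y)=\td_KK(z_X,w_Y)=\dim(\tau X+\omega Y)$. A \textbf{chain} is a sequence $0=Q_0\subset Q_1\subset\cdots$ of special subspaces, with repetitions allowed, that is eventually equal to $M$. Its \textbf{weight} is $\sum_{i\ge1}d_i$, where
$$d_i=\rho(Q_i,Q_{i-1})-\dim Q_{i-1}.$$
Rotundity gives $d_i\ge0$, and $d_i=0$ for large $i$. Fix a chain of least weight. Put $F_0=K$, $F_i=K(z_{Q_i},w_{Q_{i-1}})$ and $\Omega_i=F\,dF_i\subset\Omega_{F/K}$. Starting from $U_0=0$, define
$$C_i=\{c\in Q_i\otimes F:\tau(c)\in U_{i-1}\},\qquad U_i=\Omega_i+\omega(C_i).$$
Inductively, $U_{i-1}\subset\Omega_i$ and $C_i$ are defined over $F_i$, and $Q_{i-1}\subset C_i$. The recursion is modelled on the Wong sequence of a matrix pencil \cite{Won}, and the minimization on combinatorial relaxation \cite{Mur}.

\begin{lem}\label{chain}
For $i\ge1$ we have $\dim U_i=\dim Q_i$, and the maps
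$$\tau\colon Q_i/C_i\to\Omega_i/U_{i-1},\qquad\omega\colon C_i/Q_{i-1}\to U_i/\Omega_i$$
are isomorphisms.
\end{lem}
\begin{proof}
For special $X\supset Q_i$ let $f_i(X)=\dim(\tau X+U_i)-\dim Q_i$. Then $f_0(X)=\rho(X,0)$ and $f_{i-1}(Q_i)\le d_i$. For $i\geq1$, apply Lemma \ref{integrals} to $A_{Q_i}$ and $C_i$, over the algebraic closure of $K(z_X,w_{Q_{i-1}})$. It gives a special $Y$ with $Q_{i-1}\subset Y\subset Q_i$ and
$$\dim(\tau X+U_i)=\rho(X,Y)+\dim C_i-\dim(C_i\cap Y).$$
By the definition of $C_i$,
$$\dim C_i-\dim(C_i\cap Y)=\dim Q_i-\dim Y-f_{i-1}(Q_i)+f_{i-1}(Y).$$
Hence $f_i(X)\ge\rho(X,Y)-\dim Y+f_{i-1}(Y)-d_i$. Iterating, we find special subspaces $0=X_0\subset X_1\subset\dots\subset X_{i+1}=X$ such that
$$f_i(X)\ge\sum_{j=1}^{i+1}\big(\rho(X_j,X_{j-1})-\dim X_{j-1}\big)-\sum_{j=1}^id_j .$$
Take $X=Q_{i+1}$ or $X=Q_i$, and continue the sequence $X_j$ by the terms of our chain that follow $X$. Minimality of the weight gives $f_i(Q_{i+1})\ge d_{i+1}$ and $f_i(Q_i)\ge0$ respectively.

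The first inequality says that the maps $\tau$ in the statement are surjective, and they are injective by definition. The second says that $\dim U_i\ge\dim Q_i$. Assume inductively that $\dim U_{i-1}=\dim Q_{i-1}$. Then
$$\dim C_i/Q_{i-1}=\dim Q_i-\dim\Omega_i\le\dim U_i/\Omega_i .$$
The map $\omega$ is surjective, so it is bijective and $\dim U_i=\dim Q_i$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{stratum}]
Let $\ell$ be the first index with $Q_\ell=M$, and put $Q=Q_{\ell-1}$. Choose a smooth projective model $S$ of $F_\ell$ which maps to $A_Q$ and to a projective model $S_0$ of $F_{\ell-1}$, and on which the zeros and poles of the coordinates of $z$ lie on a simple normal crossings divisor. By Lemma \ref{chain}, $\dim M/C_\ell=\kappa$. Put $e=\dim B-\kappa=\td(F/F_\ell)$.

Let $J\subset\bigwedge^e(M/Q)\otimes K$ be the space of forms that vanish on a general fiber of $V\dashrightarrow S$. It is independent of that fiber by Lemma \ref{class}. By Lemma \ref{chain}, $\omega$ maps $C_\ell/Q$ isomorphically onto $\Omega_{F/F_\ell}$. So $\det(C_\ell/Q)\not\subset J\otimes F$, and there is $\xi\in\bigwedge^\kappa(M/Q)\otimes K$ with
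$$\xi\wedge J=0,\qquad\xi\wedge\det(C_\ell/Q)\ne0 .$$
Let $\eta$ be the exterior product of the $\omega(c)$, for $c$ in a basis of $C_{\ell-1}/Q_{\ell-2}$ defined over $F_{\ell-1}$. If $\ell=1$, take $\eta=1$. This is a regular form on the generic fiber of $S\to S_0$, and Lemma \ref{chain} shows that $\eta\wedge\tau(\xi)$ is a nonzero form of top degree there.

Lemma \ref{residue}, applied to a component of the geometric generic fiber, gives a stratum $D\subset S$ of codimension $\kappa$ which dominates $S_0$ and along which the residue is nonzero. Let the $t_i$ be local equations of the divisors through $D$, and write $z=v\prod t_i^{\gamma_i}$. Since $z_Q$ is defined over $F_{\ell-1}$, the $\gamma_i$ lie in $N_B$. Up to sign, the residue is
$$\langle\xi,\gamma_1\wedge\dots\wedge\gamma_\kappa\rangle\,\eta|_D .$$
So the $\gamma_i$ are independent and $\xi\wedge\det(N_H^\perp/Q)\ne0$. This proves (1) and (3).

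Since $\eta|_D\ne0$, the map $\omega\colon C_{\ell-1}/Q_{\ell-2}\to\Omega_{K(D)/F_{\ell-1}}$ is an isomorphism. (For $\ell=1$, $D$ is a point and (2) is trivial.) Thus $D\dashrightarrow G_Q$ is generically finite. Its image $V'$ is free, because $K(z_Q)\subset F_{\ell-1}\subset K(D)$.

To prove rotundity we work over $K(D)$. Put $\Omega_i'=K(D)\,dF_i$ for $i<\ell$ and $\Omega'_\ell=\Omega_{K(D)/K}$. Consider
$$\Phi\colon\bigoplus_{i=1}^{\ell-1}Q_i/Q_{i-1}\longrightarrow\bigoplus_{i=1}^{\ell}\Omega'_i/\Omega'_{i-1},\qquad(c_i)_i\longmapsto(\tau c_i-\omega c_{i-1})_i,$$
where $c_0=c_\ell=0$. If $(c_i)$ lies in the kernel, then successively $c_1\in C_1$, $c_2\in C_2$, and so on. Its last nonzero entry $c_j$ would satisfy $\omega c_j\in\Omega'_j$. For $j<\ell-1$ this contradicts Lemma \ref{chain}, read over $F_{j+1}$. For $j=\ell-1$ it contradicts $\eta|_D\ne0$. So $\Phi$ is injective. For special $X\subset Q$, it sends the associated graded space of $X$ into that of $\tau X+\omega X$. Hence the image of $V'$ in $G_X$ has dimension at least $\dim X$.
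\end{proof}

\section{Lifting families from the stratum}
We now prove Theorem \ref{main}. As in \cite{Kir09}, we first reduce to $\dim V=n$. Suppose $\dim V>n$. Take a countable algebraically closed field over which $A$, $V$ and a given proper closed subset of $V$ are defined, and cut $V$ by a hyperplane that is generic over this field. The section $V_1$ is irreducible and does not lie in the closed subset. For each map $f$ defined over the field we have $\dim f(V_1)=\min(\dim f(V),\dim V-1)$. So $V_1$ is free and rotund. By Lemma \ref{dense}, it now suffices to show the following.

\begin{thm}\label{families}
Every free and rotund subvariety $V\subset G$ of dimension $n$ contains a full family.
\end{thm}

We argue by induction on $n$, the case $n=0$ being trivial. Keep the notation of Proposition \ref{stratum}. Let $B^+\subset B$ be the smallest abelian subvariety with $H\subset T_{B^+}$, and put $Q^+=N_{B^+}^\perp\supset Q$. We begin by solving the equations modulo $B^+$.

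\begin{lem}\label{transverse}
There is a generic point $x\in S(\mcK_r)$, for some $r$, with the following properties.
\begin{enumerate}
\item $z(x)=s^\alpha u$ with $u\in T(R_r)$, and $w_Q(x)=\Pi(z(x))_Q$.
\item There is $\beta\colon\mZ^\kappa\to\mZ^r$ such that the image of $\alpha\beta$ spans $N_H$, and the derivatives of $u$ with respect to $k$ in the directions $\beta e_i$ vanish.
\item The image of the family $(z(x),\Pi(z(x)))$ in $G_{Q^+}$ is full.
\end{enumerate}
These properties persist under substitutions, with a new choice of $\beta$.
\end{lem}
\begin{proof}
By induction $V'$ contains a full family $g'$, say over $\mcK_{r'}$. By Lemma \ref{dense} it is generic in $V'$, and $\theta$ maps a basis of $Q$ to a basis of $\Omega_{K(D)/K}$. Together with the $dt_i$, these closed forms are a basis of $\Omega_S$ on an affine open set $S^\circ$ meeting $D$. We may assume $v\in T(S^\circ)$. Let $\partial_1,\dots,\partial_\kappa$ be the commuting vector fields that kill $\theta(Q)$ and satisfy $\partial_it_j=\delta_{ij}$. Choose generators $f_j$ of $\mathcal O(S^\circ)$, including the coordinates of $v$. By Lemma \ref{puiseux}, after a substitution $g'$ comes from an embedding $\iota\colon K(D)\to\mcK_{r'}$, and each $\iota(f_j|_D)$ is zero or a monomial times a unit. The Taylor map
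$$\mathcal O_{S,D}\to\mcK_{r'}[[t]],\qquad f\mapsto\sum_\mu\iota\big((\partial^\mu f)|_D\big)\frac{t^\mu}{\mu!}$$
is a ring homomorphism. It is injective, since it is so on associated graded rings.

The function $\partial^\mu f_j/\mu!$ is a polynomial in the generators whose degree grows at most linearly in $|\mu|$ and whose coefficients grow at most exponentially. Put $r=r'+\kappa$ and $t_i=(s_1\cdots s_{r'})^as_{r'+i}$. For large $a$, the terms with $\mu\ne0$ in the image of $f_j$ sum to an element of $R_r$ divisible by any prescribed power of $s_1\cdots s_{r'}$. This defines a generic point $x$ of $S$ with
$$z(x)=\iota(v|_D)\,u'\prod t_i^{\gamma_i},\qquad u'\in T(R_r),\quad u'|_{t=0}=1 .$$
The points $w_Q(x)$ and $\Pi(z(x))_Q$ agree at $t=0$. They have the same logarithmic derivatives in $t$, because the $\partial_i$ kill $\theta(Q)$. This proves (1). No series involves $k_{r'+1},\dots,k_r$, and $\alpha e_{r'+i}=\gamma_i$, so (2) holds with $\beta e_i=e_{r'+i}$. After a substitution we replace $\beta$ by an integral multiple of $P^{-1}\beta$.

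For (3), let $C$ be the space of $c\in Q^+\otimes K$ with $c\alpha=0$ and $\omega(c)=0$ on the family. For $c\in C$ the form $\theta(c)=\tau(c)$ comes from $K(S)$, so it is a combination of $\theta(Q)$ and the $dt_i$. Evaluating on $s_{r'+i}\partial/\partial s_{r'+i}$ and using (\ref{constant}), we see that no $dt_i$ occurs. By Lemma \ref{ax}, $\theta(c)=\theta(c')$ for a constant $c'\in Q$, and $\omega(c')=\omega(c)=0$. Also $c'\alpha=c\alpha=0$. By Lemma \ref{ax}(1) the vanishing of $\omega(c')$ persists at $t=0$. Since $g'$ is full, $c'=0$.

Thus $\theta$ and $\tau$ vanish on $C$, and (\ref{constant}) gives $c\nu\alpha=0$ for $c\in C$. The annihilator of $C$ is spanned by the image of $\alpha$ and the Lie algebra of an abelian subvariety, so it satisfies the condition of Lemma \ref{stable}. Hence $C$ is special and $z_C$ is constant on $S$. As $V$ is free, $C=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{families}]
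Put $S^+=S\times_{A_Q}A_{Q^+}$. By Proposition \ref{stratum}(3), the map $V\dashrightarrow S^+$ is dominant, and a generator $\omega_H$ of $\det(N_H^\perp/Q^+)$ is nonzero on its generic fiber. That fiber has codimension $\kappa$ in a coset of $B^+$. By flattening \cite{RG} and resolution of singularities, there is a smooth projective modification $\widetilde S\to S^+$ over which the closure
$$\mcW\subset\widetilde S\times_{A_{Q^+}}A$$
of the generic fiber is flat. The ambient variety is smooth and $\mcW$ has codimension $\kappa$ in it. By Lemma \ref{class}, every fiber of $\mcW$ has a component on which $\omega_H\ne0$.

Take $x$ from Lemma \ref{transverse}, and from now on write $z=z(x)$ and $w=\Pi(z)$. By Lemma \ref{puiseux}, after a substitution the point $(x,w_{Q^+})$ of $S^+$ lifts to $\tilde x\in\widetilde S(R_r)$. For $y\in\mathbb G_m^\kappa$ define
$$\Psi(k,s,y)=\Big(\tilde x(k,sy^\beta),\ w(k,sy^\beta)+\pi(y^{\alpha\beta})\Big)\in\widetilde S\times_{A_{Q^+}}A .$$
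This map is analytic near each point $(0,0,y)$, and $y\mapsto y^{\alpha\beta}$ is an isogeny onto $H$. Apply Theorem \ref{subtorus} and Remark \ref{isolated} to $B^+$, $H$ and $\mcW_{\tilde x(0)}-w(0)$. We obtain an isolated solution $y_0$ of $\Psi(0,0,y)\in\mcW$.

The germ of $\Psi^{-1}(\mcW)$ at $(0,0,y_0)$ has dimension at least $2r$, and $y_0$ is isolated in its fiber over $(k,s)=(0,0)$. By Weierstrass preparation its local ring is a finite extension of $R_r$, generated by the coordinates $y_i$. Choose a prime of this ring lying over zero and apply Lemma \ref{puiseux} to the images of the $y_i$. After a substitution we obtain $y\in\mcK_r^\kappa$ satisfying the polynomial equations of the germ. Its coordinates are integral over $R_r$, so they lie in $R_r$. Their values at the origin tend to $y_0$ as $k^0\to0$. Hence we may assume that they are units and that $\Psi$ takes this solution into $\mcW$.

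Let $\sigma$ be the resulting change of variables
$$k\mapsto k^0+Pk,\qquad s\mapsto p^{k^0}s^Py^\beta .$$
Its Jacobian with respect to $(k,\log s)$ is invertible at the origin, so $\sigma$ is injective on series. Thus $\sigma x$ is again a generic point of $S$. Put
$$z^\sharp=\sigma z,\qquad w^\sharp=\Pi(z^\sharp)=\sigma w+\pi(y^{\alpha\beta}).$$
We have $(\sigma\tilde x,w^\sharp)\in\mcW$, so $(z^\sharp,w^\sharp)$ is a family in $V$, with exponent $\alpha P$.

It remains to check that it is full. Let $B'$ be the smallest abelian subvariety modulo which $w^\sharp$ is constant. Take the logarithmic derivative of $w^\sharp$ with respect to $k$ in the direction $P^{-1}\beta e_i$, and evaluate at the origin. By Lemma \ref{transverse}(2) the factor $\sigma u$ contributes nothing. So the result, which lies in $N_{B'}$, is congruent to $\nu\alpha\beta e_i$ modulo $N_H$. Lemma \ref{stable} now shows that $N_H+N_{B'}\supset N_{B^+}$. Consequently any $c$ with $c\alpha=0$ and $(w^\sharp)^*c=0$ lies in $Q^+$. But $w^\sharp_{Q^+}=\sigma w_{Q^+}$, so $c=0$ by Lemma \ref{transverse}(3).
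\end{proof}

\begin{rem}
Theorem \ref{main} applies to all translates of $V$, and in this form its hypotheses are necessary. If rotundity fails for $Q$, then by Baire's theorem the map $\pi(z_Q)-w_Q$ from $V(K)$ to $A_Q(K)$ is not surjective, so some translate of $V$ misses $\G$. If $V$ is rotund and $z_Q$ is constant for some $Q\ne0$, then $w_Q$ is constant on $V\cap\G$ but not on $V$.
\end{rem}

\section{Quasiminimality}
In this section we prove Theorem \ref{qm}. We follow the strategy of Bays and Kirby \cite{BK}, with the derivations of \cite{Kir10} and the Kummer theory of \cite{BGH}. The torus $T$ is in general not a simple group, as the framework of \cite{BK} requires, so we give the argument in full.

We may enlarge the given set to consist of all totally degenerate abelian varieties defined over some countable algebraically closed subfield of $K$. Let $E_0$ be a larger such field, over which their forms $M$ are defined too. A \textbf{$\G$-point} is a point on the graph for one of these varieties. Let $\Theta\subset\Omega_{K/E_0}$ be the span of the spaces $\theta(M)$ of all $\G$-points. For $X\subset K$ put
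$$\cl(X)=\{a\in K:da\in\Theta+K\,dX\}.$$
This is an algebraically closed field. For a $\G$-point $(z,w)$, the point $z$ is defined over $\cl(X)$ if and only if $w$ is.

\begin{lem}\label{countable}
If $X$ is countable, then so is $\cl(X)$.
\end{lem}
\begin{proof}
Let $E$ be the algebraic closure of $E_0(X)$ and let $a\in\cl(X)$. Then $da\in\theta(M)\subset\Omega_{K/E}$ for a single $\G$-point $g$. Take $Y$ as in Lemma \ref{integrals}. Then $a$ is algebraic over $E(g_Y)$, and $\theta(Y)$ spans the cotangent space at $g_Y$ of the locus $Z$ of $g_Y$ over $E$. So $g_Y$ is an isolated point of $Z\cap\G$. There are countably many such $Z$, and each has countably many isolated $\G$-points since $K$ is separable.
\end{proof}

Put $K_0=\cl(\varnothing)$. From now on loci and differentials are taken over $K_0$. A $\G$-point $g$ is \textbf{independent} if no $g_Y$ with $Y\ne0$ is defined over $K_0$. Every $\G$-point is the sum of a $\G$-point over $K_0$ and an independent $\G$-point of an abelian subvariety. Let $\rk g$ be the dimension of $K\,dK_0(g)$ modulo $\Theta$. For independent $g$ the map $\theta$ is injective by Lemma \ref{ax}, so
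\begin{equation}\label{schanuel}
\delta(g):=\td_{K_0}K_0(g)-\dim A\ \ge\ \rk g .
\end{equation}
We call an independent $g$ \textbf{strong} if equality holds, that is, if $K\,dK_0(g)\cap\Theta=\theta(M)$.

Fix an embedding $K_0\subset\mC$. Call $g$ \textbf{Kummer} if the image of $H_1(V^{\mathrm{sm}},\mZ)$ in $H_1(T,\mZ)\oplus H_1(A,\mZ)$ contains the second summand, where $V$ is the locus of $g$. Let $\varphi\colon A'\to A$ be an isogeny. If $g$ is Kummer, then the kernel of $A'\to A$ preserves each component of $\varphi^{-1}(V)\subset T'\times A'$. So the points $(\zeta,\pi(\zeta))$ with $\zeta\in\ker(T'\to T)$ permute the components transitively. It follows that
\begin{equation}\label{kummer}
\text{each $\G$-point with locus $V$ lifts to a $\G$-point on each component of $\varphi^{-1}(V)$.}
\end{equation}

\begin{lem}\label{hull}
Every $\G$-point $g_1$ can be written as $g_0+\varphi(g)$, where $g_0$ is a $\G$-point over $K_0$, $\varphi$ is a homomorphism, and $g$ is strong, Kummer and defined over $\cl(g_1)$.
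\end{lem}
\begin{proof}
Among the independent $g$ over $\cl(g_1)$ that give such an expression, choose one with $\delta(g)$ least. Let $E$ be the algebraic closure of $K_0(g)$. A given element of $K\,dK_0(g)\cap\Theta$ lies in the space $\theta(M')$ of some independent $\G$-point $g'$. We may assume that, for some special $Q\subset M'$, an isogeny maps $g'_Q$ to $g$ up to a point over $K_0$. Apply Lemma \ref{integrals} to $g'$ over $E$. It gives $Y\supset Q$ with $g'_Y$ defined over $\cl(g_1)$. By minimality,
$$\td_EE(g'_Y)\ge\dim Y-\dim Q .$$
The left side is the dimension of $\theta(Y)$ in $\Omega_{K/E}$. So the kernel of $\theta\colon M'\to\Omega_{K/E}$ is exactly $Q$, and the given element lies in $\theta(Q)$. Hence $g$ is strong.

Suppose a class in $H^1(T,\mQ)\oplus H^1(A,\mQ)$ vanishes on $V^{\mathrm{sm}}$. Its first component has no residues, so both components vanish there. The second component is then zero, as $g$ is independent. So the image of $H_1(V^{\mathrm{sm}},\mZ)$ contains $aH_1(A,\mZ)$ for some $a>0$. Any $\G$-point $\tilde g$ with $a\tilde g=g$ is then Kummer, and we replace $g$ by it.
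\end{proof}

We will use the weak Zilber--Pink theorem \cite[Theorem 4.6]{Kir09} in the following form. Let $V$ be a subvariety of a semiabelian variety $G'$ in characteristic zero. There are finitely many proper algebraic subgroups $J\subset G'$ with this property: for every coset $Z$ of an algebraic subgroup, each component of $V\cap Z$ of dimension greater than $\dim V-\operatorname{codim}Z$ lies in a coset of some $J$.

\begin{lem}\label{extend}
Let $g$ be independent, and suppose $g_Q$ is strong and $\delta(g)=\delta(g_Q)$. Then every strong point $h_Q$ with the same locus as $g_Q$ lifts to a strong point $h$ with the same locus as $g$.
\end{lem}
\begin{proof}
Write $\delta=\delta(g)$ and $Q=N_B^\perp$, and let $V$ be the locus of $g=(z,w)$. By (\ref{schanuel}) we have $\delta(g_Y)\ge\delta$ for all special $Y\supset Q$. By induction on $\dim B$, we may assume that the inequality is strict for $Q\subsetneq Y\subsetneq M$. Let $Z$ be a component of the fiber of $V$ over $h_Q$. It has dimension $\dim B$ and lies in no proper closed subset of $V$ defined over $K_0$. It suffices to find an independent $\G$-point $h\in Z$, since then $\delta\ge\delta(h)\ge\rk h\ge\rk h_Q=\delta$.

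Suppose first that $z_Y$ is algebraic over $K_0(g_Q)$ for some $Y\supsetneq Q$. Then $\delta(g_Y)\le\delta$, so $Y=M$. Thus $Z$ is the product of a point $z'$ and a coset of $B$, and $h=(z',\pi(z'))$ lies in $Z$. It is independent because $z'$ and $z$ have the same locus.

Otherwise a translate of $Z$ by a $\G$-point is a free and rotund subvariety of $T_B\times B$. By Theorem \ref{main}, the $\G$-points are Zariski dense in $Z$. Let $T'$ be the smallest subtorus modulo which $z$ is defined over $K_0$. Then $V$ lies in a coset of $G'=T'\times A$, and in no coset of a proper subgroup of $G'$. Let $J$ run over the subgroups of $G'$ given by the weak Zilber--Pink theorem. As $g$ is not defined over $K_0$ modulo $J$, some invariant form $\varphi_J$ on $G'/J$, defined over $K_0$, pulls back along $g$ to an element outside $\Theta$. Let $V^\circ$ be the set of smooth points of $V$ at which the forms $\theta(M)$ have rank $n$ and no $\varphi_J$ lies in their span. It is a nonempty open set defined over $K_0$. Choose a $\G$-point $h\in Z\cap V^\circ$.

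Suppose $h$ is not independent. Up to a point over $K_0$, it is then an independent $\G$-point of some $B'\ne A$. By (\ref{schanuel}) its locus has dimension at least $\dim B'+\delta$. The subgroup $G'\cap(T_{B'}\times B')$ has codimension greater than $n-\dim B'$ in $G'$, because $T'\not\subset T_{B'}$. Since $\dim V=n+\delta$, the locus of $h$ lies in a coset of some $J$, and $\varphi_J$ pulls back to zero along $h$. Now the cotangent space of $V$ at $h$, modulo $\theta(M)$, has dimension $\delta$. Its natural map to $\Omega_{K/K_0}/\Theta$ has rank $\rk h\ge\delta$, so it is injective. This contradicts $h\in V^\circ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{qm}]
Write $g\sim h$ if $g$ and $h$ are strong Kummer points with the same locus. Such a pair gives an isomorphism $K_0(g)\to K_0(h)$. We show that these isomorphisms form a back-and-forth system.

Fix a nonzero simple variety $A_1$ in our set and a primitive cocharacter $\gamma$ of its torus. For $a\in K^\times$ put $g_a=(a^\gamma,\pi(a^\gamma))$. Let $g$ be strong and Kummer with locus $V$, and let $a\notin\cl(g)$. Then $(g,g_a)$ is independent: otherwise, as $A_1$ is simple, $\pi(a^\gamma)$ would be algebraic over $K_0(g)$. Its rank is $\rk g+1$, so (\ref{schanuel}) forces its locus to be $V\times\gamma(\mathbb G_m)\times A_1$. Therefore
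\begin{equation}\label{generic}
g\sim h,\quad a\notin\cl(g),\quad b\notin\cl(h)\quad\Longrightarrow\quad(g,g_a)\sim(h,g_b).
\end{equation}

Now let $g\sim h$ and let $g_1$ be any $\G$-point. Using (\ref{generic}) and Lemma \ref{countable} finitely many times, we may assume that $g_1$ is defined over $\cl(g)$. Apply Lemma \ref{hull} to $(g,g_1)$. It gives a strong Kummer point $g'$ with $\delta(g')=\delta(g)$, of which $g$ and $g_1$ are homomorphic images up to $\G$-points over $K_0$. The first homomorphism $\varphi$ is surjective, so after translating $g'$ we have $g=\varphi(g')$. Factor $\varphi$ as a quotient $g'\mapsto g'_Q$ followed by an isogeny. By (\ref{kummer}) and Lemma \ref{extend}, there is $h'\sim g'$ with $\varphi(h')=h$. The isomorphism $K_0(g')\to K_0(h')$ extends the given one and sends $g_1$ to a $\G$-point. Every element of $K^\times$ is a coordinate of a $\G$-point, and $\sim$ is symmetric. So our isomorphisms preserve all the graphs and have the back-and-forth property. In particular they are elementary maps.

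Finally, let $X\subset K$ be definable. By Lemma \ref{hull} its parameters lie in $K_0(g)$ for some strong Kummer point $g$. By (\ref{generic}), all elements outside $\cl(g)$ have the same type over $K_0(g)$. So either $X$ or its complement lies in the countable set $\cl(g)$.
\end{proof}

\end{document}
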